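\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{summary}[theorem]{Summary}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
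\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\ri}{\longrightarrow}
\newcommand{\gen}[2]{\langle #1\rangle_{#2}}

\title{Slow localisation and the Orlov spectrum of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth, projective, geometrically connected curve of genus at least $2$, over any field. We compute the Orlov spectrum of $D^b(\coh C)$: every positive integer is the generation time of a vector bundle on $C$. In particular the spectrum has no gaps. This finishes the computation for curves which Orlov began, and shows that for curves his question, whether the spectrum is an interval of integers, has a positive answer.

The generators are finite sets of bundles whose localisation is zero, but collapses slowly. We follow the collapse one homology sheaf at a time, and we count the cones exactly.
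\end{abstract}

\maketitle

\section*{Introduction}

An object generates a triangulated category if killing it kills everything. This leaves open how long the process takes. Bondal and Van den Bergh~\cite{BV} introduced a way to count the steps, Rouquier~\cite{Rouquier} studied the smallest count a category allows, and Orlov~\cite{Orlov} proposed looking at all the counts together.

We begin with the definitions. Let $G$ be an object of a triangulated category $\cD$. Write $\gen G1$ for the class of direct summands of finite sums of shifts of $G$. Inductively, $\gen G{m+1}$ is the class of direct summands of objects $Z$ which admit a triangle $Z'\to Z\to Z''\to Z'[1]$ with $Z'\in\gen Gm$ and $Z''\in\gen G1$.

\begin{defin}
The \emph{generation time} of $G$ is the least $t\geq0$ with $\gen G{t+1}=\cD$, if there is one. The \emph{Orlov spectrum} of $\cD$ is the set of all generation times of objects of $\cD$. The Orlov spectrum of a variety $X$ means that of $D^b(\coh X)$.
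\end{defin}

Orlov asked whether the spectrum of a smooth variety is bounded, and whether it is an interval of integers; these are Questions 12 and 13 in the arXiv version of~\cite{Orlov}. The second question was taken up by Ballard, Favero and Katzarkov~\cite{BFK}. They call the missing integers \emph{gaps}, show that gaps occur for the singularity categories of type $A$, and propose gaps as an obstruction to rationality. For a curve, their Conjecture~1.11 predicts that no gap has length greater than one.

Several cases are understood. Orlov showed that the spectrum of a smooth affine curve is $\{1\}$, and that of the projective line is $\{1,2\}$. The spectrum of an elliptic curve is $\{1,2,3,4\}$; this is in~\cite{BFK}, where it is also credited to unpublished work of Orlov. In higher genus much less is in the literature. Orlov proved that the minimum of the spectrum is $1$ and, given two rational points, that the spectrum contains $\{1,2\}$ properly. Recently Pirozhkov~\cite{Pirozhkov} bounded the generation time linearly in the genus for some classes of generators, for instance the sum of a vector bundle and a torsion sheaf. He notes that a bound is hard to obtain for the other generators he constructs.

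Here is our main result.

\begin{theorem}\label{Tmain}
Let $C$ be a smooth, projective, geometrically connected curve of genus $g\geq2$ over a field $k$. The Orlov spectrum of $C$ is
\[
\{1,2,3,\ldots\}.
\]
Each of these integers is the generation time of a vector bundle.
\end{theorem}

It follows that the spectrum is unbounded, but the substance of the theorem is that no value is missed. Together with the results just recalled, it settles Orlov's second question in dimension one.

\begin{corollary}
Over an algebraically closed field of characteristic zero, the Orlov spectrum of every smooth connected curve is an interval of integers. It is $\{1\}$ if the curve is affine. If the curve is projective it is $\{1,2\}$ in genus $0$, it is $\{1,2,3,4\}$ in genus $1$, and it is $\{1,2,3,\ldots\}$ in every higher genus.
\end{corollary}

The restriction on the field in the corollary is only there because it is a standing assumption in~\cite{BFK}. We do not settle the second question for varieties of higher dimension.

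Theorem~\ref{Tmain} is deduced from a more precise statement, which names an object that is hardest to build. Put $\cD=D^b(\coh C)$.

\begin{theorem}\label{Tprecise}
Let $C$ be as in Theorem~\ref{Tmain}, and let $n\geq1$. There are vector bundles $G$, $B$ and $M$ on $C$ such that
\begin{enumerate}[\upshape(i)]
\item $\gen{G\oplus B}{2n+1}=\cD$, while $M\notin\gen{G\oplus B}{2n}$;
\item $\gen{G}{2n+2}=\cD$, while $M\notin\gen{G}{2n+1}$.
\end{enumerate}
\end{theorem}

The deduction is immediate. The generation time of $G\oplus B$ is $2n$ and that of $G$ is $2n+1$, so every integer $\geq2$ occurs. Orlov's Theorem~\ref{TOrlov} supplies a bundle of generation time $1$, and says that $0$ does not occur.

Next we explain the connection with localisation. Let $A$ be a ring, and let $\sigma$ be a set of maps between finitely generated projective $A$--modules, viewed as complexes of length one. Neeman and Ranicki~\cite[Lemma~6.3]{NR} observed that the truncations of a $\sigma$--local complex are $\sigma$--local. The triangulated localisation at $\sigma$ can therefore be studied one homology module at a time. They deduce that the endomorphism ring of $A$ in the quotient is (opposite to) the Cohn localisation $\sigma^{-1}A$; see \cite[Theorem~7.4]{NR}. In particular $\sigma$ generates the perfect complexes precisely when $\sigma^{-1}A=0$.

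On a curve $\Ext^2$ vanishes, and every sheaf behaves like a complex of length one. For hereditary categories the passage between thick subcategories, abelian subcategories and localisations is well established; see Geigle and Lenzing~\cite{GL}, Br\"uning~\cite{Bruning}, Krause and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{KS} and, for curves, Elagin and Lunts~\cite{EL}. All of this describes the end result of a localisation. For a generator the end result is zero, and it tells us nothing. What we need is a statement about homology which applies to the objects being killed, and which remembers the number of cones used. This is Lemma~\ref{Lkey}, and both lower bounds rest on it. The view of a generator as a set whose localisation is zero is suggested by~\cite{NR}, but no theorem of that article is needed in the proofs.

The generators are made as follows. Start with Orlov's bundle $T$, of generation time $1$. To localise $T$ at a bundle $N$ one forms the universal extension by $N$, and repeats this forever. We stop after $n$ steps, change $N$ at every step, and modify the first step so as to destroy the endomorphisms of $T$. The outcome is a chain
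\[
T=E_n\subset E_{n-1}\subset\cdots\subset E_0,
\]
and $G$ is the sum of $E_0$ and the bundles $N$ that were used. Lemma~\ref{Lkey} says that each cone can move at most one step down the chain. A bundle $M$ unrelated to the construction forces us to go down twice, once to find a map into $M$ and once to find a map out of it. This is why the time of $G$ is about $2n$. The extra summand $B$ shortens the journey by exactly one cone, and so provides the other parity.

Beyond standard facts about curves, the reader needs to know three things:
\begin{enumerate}[\upshape(i)]
\item The calculus of the classes $\gen Gm$; \cite[Section~2.2]{BV}.
\item Orlov's generator of time $1$; \cite[Theorem~6]{Orlov}.
\item Ringel's simplification theorem; \cite[Section~1.2]{Ringel}.
\end{enumerate}
They are stated in Sections~\ref{Snotation} and~\ref{Sprelim}. The generators are built in Sections~\ref{Smachine} and~\ref{Sgenerators}. The counting is left for Sections~\ref{Skey}, \ref{Seven} and~\ref{Sodd}.

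\section{Notation, and a reminder about counting cones}\label{Snotation}

From now on $C$ is as in Theorem~\ref{Tmain}, and sheaves are coherent sheaves on $C$. The spaces $\Hom$ and $\Ext^1$ between sheaves are finite dimensional and commute with extension of the field $k$. The higher $\Ext$ groups vanish. The homology sheaves of $Z\in\cD$ are written $\cH^j(Z)$.

Let $\cS$ be a set of sheaves. We write $\add\cS$ for the class of finite direct sums of members of $\cS$, and $\Filt\cS$ for the class of sheaves which have a finite filtration with quotients in $\cS$. Both contain $0$.

\begin{reminder}\label{Rlayers}
Let $\sigma$ be a finite set of sheaves, with direct sum $G$. A \emph{$\sigma$--layer} is a finite direct sum of shifts of members of $\sigma$. We say that $Z$ \emph{has $m$ layers from $\sigma$} if either $m=1$ and $Z$ is a $\sigma$--layer, or there is a triangle
\[
D\ri Z\ri Z'\ri D[1]
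\]
in which $D$ is a $\sigma$--layer and $Z'$ has $m-1$ layers. Layers are allowed to be zero. The following facts come from \cite[Section~2.2]{BV}.
\begin{enumerate}[\upshape(i)]
\item $\gen Gm$ consists of the direct summands of objects with $m$ layers.
\item An object with $a+b$ layers sits in a triangle $Z'\to Z\to Z''\to Z'[1]$, where $Z'$ has $a$ layers and $Z''$ has $b$.
\item If two terms of a triangle lie in $\gen Ga$ and $\gen Gb$, then the third lies in $\gen G{a+b}$. Hence $T\in\gen Ga$ implies $\gen Tb\subset\gen G{ab}$.
\end{enumerate}
In the displayed triangle each $\cH^j(D)$ belongs to $\add\sigma$. The long exact sequence of homology gives short exact sequences
\begin{equation}\label{Eshort}
0\ri\Coker(f^{j-1})\ri\cH^j(Z)\ri\Ker(f^j)\ri0,
\end{equation}
where $f^j\colon\cH^j(Z')\to\cH^{j+1}(D)$ is the connecting map.
\end{reminder}

The lower bounds will be obtained from the following observation.

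\begin{lemma}\label{Lsandwich}
Let $Z'\to Z\to Z''\to Z'[1]$ be a triangle, and let $M\neq0$ be a sheaf which is a direct summand of $Z$. Then at least one of the groups $\Hom(\cH^0(Z'),M)$ and $\Hom(M,\cH^0(Z''))$ is nonzero.
\end{lemma}

\begin{proof}
We have maps $s\colon M\to\cH^0(Z)$ and $r\colon\cH^0(Z)\to M$ with $rs=1$. If the second group vanishes, then $s(M)$ lies in the image of $\cH^0(Z')$. The composite $\cH^0(Z')\to\cH^0(Z)\to M$ is then surjective.
\end{proof}

\section{Preliminaries, from the work of Orlov and Ringel}\label{Sprelim}

The first result we quote is \cite[Theorem~6]{Orlov}, together with the generator exhibited in its proof.

\begin{theorem}[Orlov]\label{TOrlov}
Let $L$ be a line bundle on $C$ of degree at least $8g$. Then $L^{-1}\oplus\cO_C\oplus L\oplus L^2$ has generation time $1$. No object of $\cD$ has generation time $0$.
\end{theorem}

Tensoring with a line bundle does not affect generation time. We fix $L$, for example a high power of the canonical bundle, and put
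\[
T=L^{-4}\oplus L^{-3}\oplus L^{-2}\oplus L^{-1}.
\]
Thus $\gen T2=\cD$, and $T$ is a sum of line bundles of negative degree.

\begin{defin}
A sheaf is a \emph{brick} if its endomorphism ring is a division ring. A \emph{semibrick} is a set of bricks with no nonzero maps between distinct members.
\end{defin}

\begin{theorem}[Ringel]\label{TRingel}
Let $\cS$ be a semibrick. Then $\Filt\cS$ is closed under kernels, cokernels and extensions. It is an abelian category whose simple objects are the members of $\cS$.
\end{theorem}

In particular a nonzero map from a member of $\cS$ to an object of $\Filt\cS$ is injective. Note also that $\add\cS$ is semisimple: a map between objects of $\add\cS$ has its kernel, image and cokernel in $\add\cS$, and these split off.

\begin{lemma}\label{LN}
There is an infinite semibrick $\cN$, each of whose members becomes a direct sum of line bundles of degree $0$ over the algebraic closure of $k$.
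\end{lemma}

\begin{proof}
If $k$ is algebraically closed, take one line bundle from each isomorphism class of degree $0$.

In general let $k_s$ be a separable closure of $k$, and fix a point $x_0$ of the infinite set $C(k_s)$. The line bundles $\cO(x-x_0)$, with $x\in C(k_s)$, are pairwise non-isomorphic. Each has finitely many Galois conjugates, so they meet infinitely many Galois orbits. Take one of them, $\Lambda$, and a finite Galois extension $k'$ over which it is defined. Let $P$ be the direct image of $\Lambda$ under $C_{k'}\to C$. Then $P_{k'}$ is the direct sum of the conjugates of $\Lambda$, and $\End(P)\otimes_kk'$ is a product of matrix algebras. Hence $\End(P)$ is semisimple, and a primitive idempotent cuts out a summand $N$ of $P$ which is a brick. By Krull--Schmidt, $N_{k'}$ is a sum of conjugates of $\Lambda$. Choose one such $N$ for each of the orbits. Between bundles from different orbits there are no nonzero maps, as we see by extending the field.
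\end{proof}

We fix $\cN$ for the rest of the article. Comparing degrees gives
\begin{equation}\label{ENT}
\Hom(N,T)=0\qquad\text{for all }N\in\cN.
\end{equation}
The next lemma is the place where the genus has to be at least $2$.

\begin{lemma}\label{Lfaithful}
Let $f\colon E\to F$ be a nonzero map of sheaves, where either $F=T$ or $F\in\cN$. Then for every $N\in\cN$ the map
\[
f_*\colon\Ext^1(N,E)\ri\Ext^1(N,F)
\]
is nonzero.
\end{lemma}

\begin{proof}
Extend scalars to the algebraic closure, where $N$ and $F$ split into line bundles. Replace $N$ by any of its summands, and $F$ by a summand in which $f$ has a nonzero component. Now $N$ and $F$ are line bundles, $\deg(N^{-1}\otimes F)\leq0$, and $\Coker(f)$ is torsion. The functor $H^1(C,N^{-1}\otimes-)$ is right exact and kills torsion sheaves, so $f_*$ is surjective. By Riemann--Roch its target has dimension at least $g-1>0$.
\end{proof}

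\section{How to hide a vector bundle}\label{Smachine}

Let $0\to E\to E'\to S\to0$ be an extension of sheaves, with class $\xi\in\Ext^1(S,E)$. For $N\in\cN$ we have the connecting map
\[
\partial_N\colon\Hom(N,S)\ri\Ext^1(N,E),
\]
which takes a map to the pullback of $\xi$ along it.

\begin{defin}
The extension is \emph{tight} if $S\in\add\cN$, the map $\partial_N$ is injective for every $N\in\cN$, and it is surjective for at least one $N\in\cN$.
\end{defin}

The basic example is the \emph{universal extension} of $E$ by $N\in\cN$, familiar from Bongartz's~\cite{Bongartz}. The group $\Ext^1(N,E)$ is a right vector space over the division ring $\End(N)$. A basis, with $r$ elements say, is a class in $\Ext^1(N^r,E)$. For the corresponding extension $\partial_N$ is bijective, and the other connecting maps have source $0$.

\begin{lemma}\label{Ltight}
Suppose $\Hom(N,E)=0$ for all $N\in\cN$, and let $0\to E\to E'\to S\to0$ be tight. Then:
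\begin{enumerate}[\upshape(i)]
\item $\Hom(N,E')=0$ for all $N\in\cN$.
\item Every map from $E'$ to a member of $\cN$ vanishes on $E$.
\item Every endomorphism of $E'$ preserves $E$, and the restriction map $\End(E')\to\End(E)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The long exact sequence identifies $\Hom(N,E')$ with $\Ker(\partial_N)$, which proves (i).

Let $f\colon E\to N$ be the restriction of a map $E'\to N$, with $N\in\cN$. Then $f_*\xi=0$. Choose $N_0$ for which $\partial_{N_0}$ is surjective. Every class in $\Ext^1(N_0,E)$ is a pullback of $\xi$, and is therefore killed by $f_*$. Lemma~\ref{Lfaithful} forces $f=0$, which is (ii).

If $e$ is an endomorphism of $E'$, then by (ii) the composite of $e$ with $E'\to S$ vanishes on $E$. Hence $e$ preserves $E$. If $e$ vanishes on $E$ it factors through a map $S\to E'$, and this is zero by (i).
\end{proof}

A subalgebra of a finite dimensional division algebra is a division algebra. By (iii), a tight extension of a brick as in the lemma is again a brick. But $T$ is not a brick, and we need one special extension to get started. We use the old device of cutting down an endomorphism ring by asking it to preserve more and more subspaces.

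\begin{lemma}\label{Lfirst}
There is a tight extension $0\to T\to E\to S\to0$ in which $E$ is a brick.
\end{lemma}

\begin{proof}
Choose distinct members $N_0,N_1,N_2,\ldots$ of $\cN$, and put $\Delta_j=\End(N_j)$ and $V_j=\Ext^1(N_j,T)$. The algebra $A_0=\End(T)$ acts $\Delta_j$--linearly on $V_j$. By Lemma~\ref{Lfaithful} the action is faithful. We will choose nonzero classes $\xi_j\in V_j$, for $j\geq1$, and define subalgebras
\[
A_j=\{a\in A_{j-1}\mid a\xi_j\in\xi_j\Delta_j\}.
\]

Suppose $A_{j-1}$ has been defined and is not a division algebra. It then contains nonzero elements $\alpha,\beta$ with $\alpha\beta=0$. By faithfulness, $\alpha$ acts on $V_j$ as a nonzero operator with a nonzero kernel. Pick $v\neq0$ with $\alpha v=0$, and $w$ with $\alpha w\neq0$. These vectors are independent over $\Delta_j$. If we had both $\alpha w=wd$ and $\alpha(v+w)=(v+w)d'$, with $d,d'\in\Delta_j$, then $wd=vd'+wd'$ would give $d=d'=0$. This contradicts $\alpha w\neq0$. We can therefore take $\xi_j$ to be one of $w$ and $v+w$, in such a way that $\alpha\notin A_j$.

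The dimension of $A_j$ drops at every step, so we reach a division algebra $A_e$. Let $\xi_0\in\Ext^1(N_0^r,T)$ be the class of the universal extension, and let $E$ be the extension of
\[
S=N_0^r\oplus N_1\oplus\cdots\oplus N_e
\]
by $T$ with class $(\xi_0,\xi_1,\ldots,\xi_e)$. It is tight, because $\partial_{N_0}$ is bijective and the classes $\xi_1,\dots,\xi_e$ are nonzero.

By (\ref{ENT}) we may apply Lemma~\ref{Ltight}. An endomorphism of $E$ restricts to some $a\in\End(T)$, and induces an endomorphism of $S$. The latter is block diagonal, since $\cN$ is a semibrick. If $d_j\in\Delta_j$ is its block on $N_j$, then $a\xi_j=\xi_jd_j$ for $1\leq j\leq e$. Thus $a\in A_e$. It follows that $\End(E)$ is a subalgebra of the division algebra $A_e$.
\end{proof}

\section{The bundles $G$, $B$ and $M$ of Theorem~\ref{Tprecise}}\label{Sgenerators}

Fix an integer $n\geq1$.

\begin{construction}\label{Cchain}
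We define vector bundles
\[
T=E_n\subset E_{n-1}\subset\cdots\subset E_0,\qquad S_i=E_{i-1}/E_i,
\]
and disjoint finite subsets $\cS_1,\ldots,\cS_n$ of $\cN$, with $S_i\in\add\cS_i$.

Let $T\subset E_{n-1}$ be the extension of Lemma~\ref{Lfirst}, and let $\cS_n$ be the set of members of $\cN$ which occur in its quotient $S_n$. For $i=n-1,\ldots,1$ in turn, choose a member $N$ of $\cN$ not yet used, put $\cS_i=\{N\}$, and let $E_{i-1}$ be the universal extension of $E_i$ by $N$. Finally put $\cS=\cS_1\cup\cdots\cup\cS_n$, and let $M$ be any member of $\cN$ outside $\cS$.
\end{construction}

\begin{summary}\label{Sum}
Lemmas~\ref{Ltight} and~\ref{Lfirst}, with descending induction on $i$, give the following for $0\leq i\leq n-1$ and all $N\in\cN$.
\begin{enumerate}[\upshape(i)]
\item $E_i$ is a brick.
\item $\Hom(N,E_i)=0$.
\item Every map $E_i\to N$ factors through $S_{i+1}$. In particular it vanishes unless $N\in\cS_{i+1}$.
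\end{enumerate}
\end{summary}

\begin{construction}\label{CB}
Put $W=E_0/T$, and let $w\in\Ext^1(W,T)$ be the class of $E_0$. For each $N\in\cS_n$ take the class of the universal extension of $T$ by $N$. Together these form a class $u\in\Ext^1(R,T)$, with $R\in\add\cS_n$, which has the following property:
\begin{equation}\label{Euniv}
\text{for }N\in\cS_n,\text{ every class in }\Ext^1(N,T)\text{ is a pullback of }u.
\end{equation}
Let $B$ be the extension
\[
0\ri T\ri B\ri W\oplus R\ri0
\]
with class $(w,u)$. The preimage of $W$ in $B$ is $E_0$. Hence there is also an exact sequence
\begin{equation}\label{EB}
0\ri E_0\ri B\ri R\ri0.
\end{equation}
\end{construction}

We now have all the ingredients. Put
\[
\sigma=\{E_0\}\cup\cS,\qquad\sigma^+=\sigma\cup\{B\},
\]
and let $G$ be the direct sum of the members of $\sigma$. The direct sum of the members of $\sigma^+$ is then $G\oplus B$. From the filtration of $W$ by the $S_i$, and the exact sequences $0\to E_i\to E_{i-1}\to S_i\to0$, we read off
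\begin{equation}\label{Elevels}
W\in\gen Gn,\qquad E_i\in\gen G{i+1}\quad(0\leq i\leq n).
\end{equation}

\section{The homology of an object with few layers}\label{Skey}

It remains to show that there is no faster way down the chain than the obvious one. For $0\leq i\leq n-1$ put
\[
\cW_i=\Filt\big(\{E_i\}\cup\cS_1\cup\cdots\cup\cS_i\big),\qquad
\cC_i=\Filt\big(\{E_i\}\cup\cS\big).
\]
Since $E_{i-1}$ is an extension of $S_i$ by $E_i$, both families increase with $i$. By Summary~\ref{Sum} the set defining $\cW_i$ is a semibrick, so Theorem~\ref{TRingel} applies to $\cW_i$. It does not apply to the larger class $\cC_i$, because $E_i$ maps onto $S_{i+1}$. Summary~\ref{Sum} also gives
\begin{equation}\label{Eorth}
\Hom(N,X)=0\qquad\text{if }N\in\cS_j,\ j>i,\text{ and }X\in\cW_i,
\end{equation}
and
\begin{equation}\label{EM}
\Hom(M,X)=0=\Hom(X,M)\qquad\text{if }X\in\cC_{n-1}.
\end{equation}

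We will twice use the following reduction. Let $f\colon Y\to D$ be a map of sheaves, let $f_1$ be its restriction to a subsheaf $Y_1$, and let $f_2\colon Y/Y_1\to\Coker(f_1)$ be the induced map. The snake lemma yields
\begin{equation}\label{Esnake}
0\to\Ker(f_1)\to\Ker(f)\to\Ker(f_2)\to0,\qquad\Coker(f)=\Coker(f_2).
\end{equation}

\begin{lemma}\label{Lkey}
Let $1\leq i\leq n-1$, and let $f\colon Y\to D$ be a map with $Y\in\cC_{i-1}$ and $D\in\add\sigma^+$. Then $\Ker(f)$ and $\Coker(f)$ lie in $\cC_i$.
\end{lemma}

\begin{proof}
Let $\cP$ be the class of sheaves $D$ which have a subsheaf $D'$ with
\[
D'\in\cW_i,\qquad D/D'\in\add(\cS_{i+1}\cup\cdots\cup\cS_n).
\]
This class is contained in $\cC_i$ and is closed under direct sums. It contains $E_0$ and the members of $\cS$. It also contains $B$, by (\ref{EB}) and the inequality $i<n$. So it suffices to prove:
\begin{quote}
If $Y\in\cC_{i-1}$ and $D\in\cP$, then any map $f\colon Y\to D$ has its kernel in $\cC_i$ and its cokernel in $\cP$.
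\end{quote}
By (\ref{Esnake}) and induction on the length of a filtration of $Y$, we may assume that $Y$ is either $E_{i-1}$ or a member of $\cS$. There are two cases.

\smallskip\noindent
{\bf Case 1.} Suppose $Y=E_{i-1}$, or $Y\in\cS_j$ with $j\leq i$. Then $Y\in\cW_i$. Moreover $\Hom(Y,D/D')=0$; for $Y=E_{i-1}$ this is Summary~\ref{Sum}(iii). Hence $f$ factors through a map $f'\colon Y\to D'$ in $\cW_i$. By Theorem~\ref{TRingel} the kernel and cokernel of $f'$ lie in $\cW_i$. We have $\Ker(f)=\Ker(f')$, and $\Coker(f)$ contains $\Coker(f')$ with quotient $D/D'$. This is what we wanted.

\smallskip\noindent
{\bf Case 2.} Suppose $Y\in\cS_j$ with $j>i$. If $f=0$ there is nothing to prove. Otherwise the composite $Y\to D/D'$ is nonzero, by (\ref{Eorth}), and is therefore a split monomorphism. Hence $f$ is injective and $D'$ embeds in $\Coker(f)$. The quotient is a complement of $Y$ in $D/D'$. Thus $\Coker(f)\in\cP$.
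\end{proof}

\begin{corollary}\label{Cclean}
Let $1\leq m\leq n$. If $Z$ has $m$ layers from $\sigma^+$, then $\cH^j(Z)\in\cC_{m-1}$ for all $j$. In particular
\[
\Hom(M,\cH^j(Z))=0=\Hom(\cH^j(Z),M).
\]
\end{corollary}

\begin{proof}
For $m=1$ observe that $\sigma^+\subset\cC_0$, using (\ref{EB}). The inductive step follows from (\ref{Eshort}) and Lemma~\ref{Lkey} with $i=m-1$. The last assertion is (\ref{EM}).
\end{proof}

\section{The case $t=2n$}\label{Seven}

In this section we prove part (i) of Theorem~\ref{Tprecise}. The lower bound is now a formality.

\begin{prop}
The bundle $M$ does not belong to $\gen{G\oplus B}{2n}$.
\end{prop}

\begin{proof}
Otherwise, by Reminder~\ref{Rlayers}, $M$ is a direct summand of the middle term of a triangle whose outer terms each have $n$ layers from $\sigma^+$. Corollary~\ref{Cclean} then contradicts Lemma~\ref{Lsandwich}.
\end{proof}

For the upper bound, note that every object is a summand of the cone on a map between two sums of shifts of $T$. Building the two ends separately would cost $2n+2$ layers. The purpose of $B$ is to let the last step in the construction of the source be done while we construct the target.

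\begin{prop}
We have $\gen{G\oplus B}{2n+1}=\cD$.
\end{prop}

\begin{proof}
Since $\gen T2=\cD$, it is enough to show that $\cone(\varphi)\in\gen{G\oplus B}{2n+1}$ for every map
\[
\varphi\colon\bigoplus_pT[a_p]\ri\bigoplus_qT[b_q]
\]
between finite sums of shifts of $T$. For any sheaf $X$ write $X'=\bigoplus_pX[a_p]$ and $X''=\bigoplus_qX[b_q]$, and similarly for morphisms. In this notation $\varphi$ is a map $T'\to T''$.

Let $\xi\colon S_n\to T[1]$ be the class of the extension $E_{n-1}$, and let $\psi$ be the composite
\[
S_n'\xrightarrow{\ \xi'\ }T'[1]\xrightarrow{\ \varphi[1]\ }T''[1].
\]
The cone on $\xi'$ is $E_{n-1}'[1]$. The octahedral axiom gives a triangle
\begin{equation}\label{Etri1}
E'_{n-1}[1]\ri\cone(\psi)\ri\cone(\varphi)[1]\ri E'_{n-1}[2].
\end{equation}

Next we factor $\psi$ in a second way. Its matrix entries are maps $N[a]\to T[b+1]$ with $N\in\cS_n$. By (\ref{ENT}) and the vanishing of $\Ext^2$, such a map is zero unless $a=b$. When $a=b$ it is the shift of a class in $\Ext^1(N,T)$, and (\ref{Euniv}) applies. Therefore $\psi=u''\gamma$, where $\gamma\colon S_n'\to R''$ is a direct sum of shifts of maps in $\add\cS_n$. This category is semisimple, so $\cone(\gamma)\in\gen G1$. We may now write $\psi$ as the composite
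\[
S_n'\xrightarrow{\ (0,\gamma)\ }W''\oplus R''\xrightarrow{\ (w'',u'')\ }T''[1].
\]
The cone on the first map is $W''\oplus\cone(\gamma)$, and the cone on the second is $B''[1]$. The octahedral axiom gives a triangle
\begin{equation}\label{Etri2}
W''\oplus\cone(\gamma)\ri\cone(\psi)\ri B''[1]\ri\big(W''\oplus\cone(\gamma)\big)[1].
\end{equation}

By (\ref{Elevels}) the first term of (\ref{Etri2}) lies in $\gen Gn$. Hence $\cone(\psi)$ lies in $\gen{G\oplus B}{n+1}$. By (\ref{Elevels}) again, $E'_{n-1}\in\gen Gn$. The triangle (\ref{Etri1}) now shows that $\cone(\varphi)\in\gen{G\oplus B}{2n+1}$.
\end{proof}

\section{The case $t=2n+1$}\label{Sodd}

Finally we prove part (ii) of Theorem~\ref{Tprecise}. This time the upper bound is the formality: (\ref{Elevels}) gives $T\in\gen G{n+1}$, and so
\[
\cD=\gen T2\subset\gen G{2n+2}.
\]

For the lower bound we must gain one layer over Corollary~\ref{Cclean}. Lemma~\ref{Lkey} cannot be continued as it stands, because the kernel of $E_{n-1}\to S_n$ is $T$. But in the absence of $B$, its statement about cokernels survives for one more step.

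\begin{lemma}\label{Llast}
Let $f\colon Y\to D$ be a map with $Y\in\cC_{n-1}$ and $D\in\add\sigma$. Then $\Coker(f)\in\cC_{n-1}$.
\end{lemma}

\begin{proof}
Let $\cQ$ be the class of sheaves $D$ which have a subsheaf $D'$ with
\[
D'\in\add\cS_n,\qquad D/D'\in\cW_{n-1}.
\]
The order of the two pieces is the reverse of that in the proof of Lemma~\ref{Lkey}. We have $\add\sigma\subset\cQ\subset\cC_{n-1}$. It suffices to show that $\Coker(f)\in\cQ$ whenever $Y\in\cC_{n-1}$ and $D\in\cQ$. By (\ref{Esnake}) we may assume that $Y$ is $E_{n-1}$ or a member of $\cS$. Let $\bar f\colon Y\to D/D'$ be the composite of $f$ with the projection.

\smallskip\noindent
{\bf Case 1.} Suppose $\bar f\neq0$. By (\ref{Eorth}) we have $Y\notin\cS_n$, so $Y$ is a simple object of $\cW_{n-1}$. Theorem~\ref{TRingel} tells us that $\bar f$ is injective, with cokernel in $\cW_{n-1}$. The exact sequence
\[
0\ri D'\ri\Coker(f)\ri\Coker(\bar f)\ri0
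\]
shows that $\Coker(f)\in\cQ$.

\smallskip\noindent
{\bf Case 2.} Suppose $\bar f=0$, so that $f$ maps $Y$ into $D'$. If $Y=E_{n-1}$, then $f$ factors through $S_n$ by Summary~\ref{Sum}(iii). Whatever $Y$ is, then, $f(Y)$ is the image of a map in the semisimple category $\add\cS$. Hence $D'/f(Y)\in\add\cS_n$. This is a subsheaf of $\Coker(f)$ with quotient $D/D'$, and again $\Coker(f)\in\cQ$.
\end{proof}

\begin{corollary}\label{Clast}
If $Z$ has $n+1$ layers from $\sigma$, then $\Hom(M,\cH^0(Z))=0$.
\end{corollary}

\begin{proof}
Take a triangle $D\to Z\to Z'\to D[1]$, where $D$ is a $\sigma$--layer and $Z'$ has $n$ layers. By Corollary~\ref{Cclean} the homology sheaves of $Z'$ lie in $\cC_{n-1}$. Consider the sequence (\ref{Eshort}) with $j=0$. Its left-hand term lies in $\cC_{n-1}$, by Lemma~\ref{Llast}. Its right-hand term is a subsheaf of $\cH^0(Z')\in\cC_{n-1}$. By (\ref{EM}) there is no nonzero map from $M$ to either of them.
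\end{proof}

\begin{prop}
The bundle $M$ does not belong to $\gen G{2n+1}$.
\end{prop}

\begin{proof}
Otherwise $M$ is a direct summand of an object $Z$ in a triangle $Z'\to Z\to Z''\to Z'[1]$, where $Z'$ has $n$ layers from $\sigma$ and $Z''$ has $n+1$. Corollary~\ref{Cclean} gives $\Hom(\cH^0(Z'),M)=0$, and Corollary~\ref{Clast} gives $\Hom(M,\cH^0(Z''))=0$. This contradicts Lemma~\ref{Lsandwich}.
\end{proof}

This completes the proof of Theorem~\ref{Tprecise}, and with it the proof of Theorem~\ref{Tmain}.

\end{document}
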